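\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\uhom}{\mathcal{H}om}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\La}{\Lambda}
\newcommand{\full}{\mathrm{full}}
\newcommand{\dm}{\diamondsuit}
\newcommand{\wt}{\widetilde}
\newcommand{\wb}{\overline}
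\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\ucal}{\mathcal{U}}
\newcommand{\xcal}{\mathcal{X}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\title[Non-characteristic Variation of Skeletons]{Non-characteristic Variation of Lagrangian Skeletons: General Calabi-Yau Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\C^*)^k$ act on $\C^N$ preserving the volume form. For quasi-symmetric actions, Huang and Zhou interpolate the mirror skeletons of all GIT quotients by one non-characteristic family over $\R^k$, built from the lattice points of a zonotope. We give the exact criterion for every action and every finite set $W$ of characters: the skeleton of $W$ is such a family if and only if $W$ satisfies a sign condition on circuits and its cardinality is the normalized volume of the toric polytope. This yields families for all toric Calabi-Yau surfaces and for threefolds given by boundary points of a polygon. We also prove that the existence statement fails in general, even if one allows every periodic subskeleton of the mirror skeleton of $\C^N$. If all weights have even multiplicity, a family exists only when the action is quasi-symmetric.
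\end{abstract}

\maketitle

\section{Introduction}

A volume preserving linear action of $\T=(\C^*)^k$ on $\C^N$ has several GIT quotients, all derived equivalent. The coherent-constructible correspondence \cite{Bon, FLTZ, Kuw} attaches a Lagrangian skeleton to each of them, and one would like to realize the equivalences by moving the skeleton. Huang and Zhou \cite{HZ} did this for \emph{quasi-symmetric} actions, those for which the weights on each line through the origin sum to zero. From the lattice points of a generically shifted zonotope they build a family of skeletons over $\R^k$. The sheaf category is constant in the family, and far out in each GKZ chamber the skeleton is the mirror of the corresponding quotient.

Their construction makes sense for any action and any finite set of characters. We determine exactly when it works. We then exhibit a large class of actions for which no periodic subskeleton of the mirror of $\C^N$ works.

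\subsection{Toric GIT}
The action is given by an exact sequence of lattices
\[ 0\to \MM\to \Z^N\xrightarrow{\mu}\Z^k\to 0 , \]
with weights $\beta_i=\mu(e_i)$. We also write $\mu$ for the map $\R^N\to\R^k$, and put $n=N-k$. Let $v_i\in\NN=\MM^\vee$ be the $i$-th coordinate function. Throughout the paper we assume the Calabi-Yau condition
\[ \textstyle\sum_i\beta_i=0,\quad\text{that is,}\quad \one:=(1,\dots,1)\in\MM . \]
Then $\Delta=\conv(v_1,\dots,v_N)$ is a lattice polytope of dimension $n-1$, and $\Vol(\Delta)$ denotes its normalized volume. An open GKZ chamber $C\subset\R^k$ determines a quotient stack $\xcal_C$ and a triangulation of $\Delta$,
\[ \Sigma_C=\{I\subset[N]\mid C\subset\cone(\beta_j: j\notin I)\}. \]

A \emph{circuit} is a minimal set $Z\subset [N]$ with $(v_i)_{i\in Z}$ linearly dependent, together with the splitting $Z=Z_+\sqcup Z_-$ by the signs of a linear relation. Each such set gives two opposite circuits.

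\subsection{Skeletons and Windows}
For $a\in\Z^N$ and $I\subset[N]$, define the \emph{cell}
\[ \La_{a,I}=(a+[0,1]^{I^c})\times\big(-\cone(e_i^\vee: i\in I)\big)\subset T^*\R^N . \]
The union $\La_\full$ of all cells is the equivariant mirror skeleton of $\C^N$. In this paper a \emph{skeleton} is any $\MM$-invariant union of cells. The mirror of $\xcal_C$ is the skeleton
\[ \La_C=\bigcup_{a\in\Z^N,\ I\in\Sigma_C}\La_{a,I}. \]
For $l\in\R^k$, let $X_l=\mu^{-1}(l)$. Restricting covectors to $X_l$ turns a skeleton $\La$ into a conical Lagrangian $\La_l\subset T^*X_l$. We write $Sh^\dm(\La)=Sh^\dm(\R^N,\La)$ for the cocomplete dg category of sheaves with singular support in $\La$, and $Sh^w$ for its compact objects.

\begin{definition}
A skeleton $\La$ is a {\bf non-characteristic interpolation} if
\begin{enumerate}
\item[(a)] for every $l\in\R^k$, the restriction $\rho_l: Sh^\dm(\La)\to Sh^\dm(X_l,\La_l)$ is an equivalence;
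\item[(b)] for every chamber $C$, we have $\La=\La_C$ over some translate of $C$.
\end{enumerate}
\end{definition}

A \emph{window} is any finite non-empty set $W\subset\Z^k$. Put $\wt W=\mu^{-1}(W)\cap\Z^N$ and $L_a=\C_{a+\R^N_{>0}}$. Following \cite{HZ}, the window skeleton is
\[ \La_W=\bigcup_{w\in\wt W}SS(L_w). \]
Let $\lcal_w$ be the line bundle on $[\C^N/\T]$ generated in degree $w$, and let $A_W=\End(\bigoplus_{w\in W}\lcal_w)$.

\begin{definition}\label{d:sep}
A pair of integer vectors $(y,y')$ {\bf crosses} a circuit $Z$ if
\[ y_i\geq y'_i \text{ for all } i\in Z_+\quad\text{and}\quad y_i<y'_i\text{ for all } i\in Z_-. \]
A subset of $\Z^E$, where $E\subset[N]$, is {\bf separated} if no pair of its elements crosses a circuit contained in $E$. A window $W$ is separated if $\wt W$ is.
\end{definition}

\subsection{Non-characteristic window skeletons}
Our first result classifies the windows for which the theorem of Huang and Zhou holds.

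\begin{theo}\label{t:main}
For any Calabi-Yau action and any window $W$, the following are equivalent.
\begin{enumerate}
\item $\La_W$ is a non-characteristic interpolation.
\item $W$ is separated and $|W|=\Vol(\Delta)$.
\item $W$ is separated and $A_W$ has finite global dimension.
\end{enumerate}
If they hold, then for every convex open $U\subset\R^k$ and every $l\in U$ the restrictions
\[ Sh^\dm(\La_W)\to Sh^\dm(\mu^{-1}(U),\La_W)\to Sh^\dm(X_l,\La_{W,l}) \]
are equivalences. Moreover, for every chamber $C$, we have $\La_W=\La_C$ over $C_W=\bigcap_{w\in W}(w+C)$, and $\bigoplus_{w\in W}\lcal_w$ is a tilting bundle on $\xcal_C$.
\end{theo}

In particular $\mu_*Sh^\dm_{\La_W}$ is a local system of categories on $\R^k$. The equivalences commute with translation by $\MM$, so they also hold for the non-equivariant skeleton $\wb\La_W=\La_W/\MM$.

\begin{example}[Zonotopes]\label{ex:zonotope}
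Let $\nabla=\frac12\sum_i[0,\beta_i]$ and $W_\delta=(\delta+\nabla)\cap\Z^k$, where $\delta+\nabla$ has no lattice point on its boundary. The relation of a circuit $Z$ has coefficients $\lambda(\beta_i)$ for some $\lambda\in(\R^k)^\vee$. If $(w,w')$ crosses $Z$, then $\lambda(\mu(w-w'))\geq\frac12\sum_i|\lambda(\beta_i)|$, which is the length of $\lambda(\nabla)$. So $W_\delta$ is always separated.

Suppose the action is quasi-symmetric. For each line $L$ containing a weight, let $\gamma_L$ be the sum of the weights on one of its rays. Then $\nabla$ is a translate of $\sum_L[0,\gamma_L]$, so $|W_\delta|=\sum|\det(\gamma_{L_1},\dots,\gamma_{L_k})|$, summed over sets of $k$ lines. This is the sum of $|\det|$ over the bases of weights whose cone contains a given chamber, which is $\Vol(\Delta)$. Thus Theorem \ref{t:main} contains the theorem of \cite{HZ} on generic $\delta$.
\end{example}

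\begin{example}[Local $\mathbb P^1\times\mathbb P^1$]
Take the weights $(1,0),(1,0),(0,1),(0,1),(-2,-2)$, so that $\Vol(\Delta)=4$. A window is separated if and only if no difference $(p,q)$ of its elements has $p\geq2$, has $q\geq 2$, or lies in $\Z_{\geq0}\times\Z_{\leq-2}+\Z(2,2)$. Hence $W=\{0,1\}^2$ satisfies (2). The action is not quasi-symmetric, and $W$ does not fit in the interior of a translate of $\nabla$.
\end{example}

\begin{corollary}\label{c:polygon}
Suppose that $n\leq2$, or that $n=3$ and all the $v_i$ lie on the boundary of the polygon $\Delta$. Then some window skeleton is a non-characteristic interpolation.
\end{corollary}

One ingredient of Theorem \ref{t:main} is mirror symmetry for an arbitrary window. We prove in Theorem \ref{t:hms} that
\[ Sh^w(\R^N/\MM,\wb\La_W)\simeq D^b(A_W\text{-mod})^{op}. \]
So the sheaves $L_w$ generate, as they do for the windows of \cite{HZ}, exactly when $A_W$ has finite global dimension.

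\subsection{Necessity of quasi-symmetry}
One might hope that every Calabi-Yau action has a non-characteristic interpolation, perhaps not of the form $\La_W$. Our second result disproves this.

\begin{theo}\label{t:even}
Suppose that every weight of a Calabi-Yau action has even multiplicity. Then a non-characteristic interpolation exists if and only if the action is quasi-symmetric.
\end{theo}

Doubling all multiplicities changes neither the GKZ fan nor quasi-symmetry. So quasi-symmetry is the weakest sufficient hypothesis that is preserved under $V\mapsto V\oplus V$.

\begin{example}[The octahedron, cf.\ {\cite[Section 5.3]{Kit}}]
Take each of the weights $(1,0),(0,1),(-1,-1)$ twice. By Theorem \ref{t:even} there is no non-characteristic interpolation. Nevertheless the three quotients have a common window on the B-side. Each is the total space of $\mathcal O(-1,-1)^{\oplus2}$ over $\mathbb P^1\times\mathbb P^1$. Up to a twist and an exchange of the factors, $W=\{0,1\}^2$ gives on each the pull-back of one of the full exceptional collections
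\[ \mathcal O,\ \mathcal O(1,0),\ \mathcal O(0,1),\ \mathcal O(1,1)\qquad\text{or}\qquad \mathcal O,\ \mathcal O(1,0),\ \mathcal O(1,1),\ \mathcal O(2,1). \]
The differences of these bundles have no higher cohomology after twisting by $\mathcal O(j,j)$, $j\geq0$. So $W$ gives a tilting bundle on all three quotients, and the A-side condition is strictly stronger than its B-side analogue.
\end{example}

\begin{remark}
Theorem \ref{t:even} concerns periodic subskeletons of $\La_\full$, and does not exclude other kinds of families. When some multiplicity is odd, we do not know whether the existence of a non-characteristic interpolation implies the existence of one of the form $\La_W$. We do not treat the jumping loci that \cite{HZ} describe for non-generic $\delta$.
\end{remark}

\subsection{Related works}

\subsubsection{Variation of skeletons}
Window skeletons were introduced for $k=1$ by Zhou \cite{Zho}, and \cite{HZ} attribute the idea to Kontsevich and Diemer. Related examples appear in \cite{DK}. For type $A$ surfaces, Barbieri, Hanlon and Hicks \cite{BHH} connect the mirrors of different chambers through stops with embedded Lagrangian projection. Our chord-free condition in Section \ref{s:chord} is of the same nature.

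That the absence of short Reeb chords makes restriction fully faithful is the gapped specialization principle of Nadler and Shende \cite{NS}. The duality we use is the Sabloff--Serre duality of Kuo and Li \cite{KL}. The new point in Section \ref{s:chord} is essential surjectivity. We obtain it from the Calabi-Yau condition, in the spirit of \cite{BKR}, in place of the direct study of co-restriction in \cite{HZ}.

\subsubsection{Windows}
Zonotopal windows are due to \v Spenko and Van den Bergh \cite{SV1} and to Halpern-Leistner and Sam \cite{HLS}. The equality $|W_\delta|=\Vol(\Delta)$ is Beukers' condition for a Mellin--Barnes basis \cite{Beu}, and for $k=2$ the zonotope is compared with the volume in \cite{NP}. For $k=1$, Tomonaga \cite{Tom} classifies toric non-commutative crepant resolutions by upper sets, and we use his description of maximal windows for a single circuit. Condition (2) is analogous to the description of zonotopal tilings as separated collections of maximal size \cite{GP}.

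There is a toric singularity with no non-commutative crepant resolution by rank one modules \cite[Example 10.1]{SV1}. That obstruction concerns sums of line bundles, whereas Theorem \ref{t:even} applies to all skeletons. The positivity in its proof is modeled on the interlacing criterion of Beukers and Heckman \cite{BH}.

\subsection{Outline}
Section \ref{s:modules} translates skeletons into graded modules. Section \ref{s:chord} gives a general sufficient condition for a skeleton to be non-characteristic. Section \ref{s:comb} is combinatorial and proves the implication $(2)\Rightarrow(3)$ of Theorem \ref{t:main}. Section \ref{s:global} completes the proof of that theorem, and Section \ref{s:even} proves Theorem \ref{t:even}.

\section{Notation and Conventions}

All categories are dg categories over $\C$, and all functors are derived. We use the microlocal theory of \cite{KS} for unbounded complexes, see \cite{RS, NS}. $\Vect$ is the category of complexes of vector spaces.

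\begin{enumerate}
\item We order $\Z^N$ coordinatewise. For $I\subset[N]$, we write $y_I$ for the projection of $y$ to $\Z^I$, $\wt W_I$ for the projection of $\wt W$, and $e_I=\sum_{i\in I}e_i$. We put $|m|=\sum_im_i$.

\item $T_u$ is pull-back along $x\mapsto x+u$, so $T_uL_a=L_{a-u}$. For $t\in\R$, we abbreviate $T_{t\one}$ to $T_t$.

\item $S=\C[x_1,\dots,x_N]$ carries its $\Z^N$-grading, $S_I=S/(x_i:i\in I)$, and $R=S^\T$. Each $\T$-weight space of $S$ is a finitely generated $R$-module. Hence $A_W$ is a finite $R$-algebra. Its $\MM$-graded modules are the representations of the poset $\wt W$. Its global dimension is the largest projective dimension of a graded simple module.

\item If $\Sigma$ is a simplicial complex, $\Sigma|_D$ is the full subcomplex on the vertices lying in $D$. The homology and the Euler characteristic $\chi$ of a poset are those of its order complex.
\end{enumerate}

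We often use the following standard fact. If $\sum c_iv_i=0$ is a non-zero relation, then there is a circuit $Z$ with $c_i>0$ on $Z_+$ and $c_i<0$ on $Z_-$.

\section{Skeletons and Graded Modules}\label{s:modules}

\subsection{Probe sheaves}
Let $X$ be a convex open subset of an affine subspace of $\R^N$, invariant under translation by $\R\one$. Non-zero covectors of $\La_\full$ are negative on $\one$, so $X$ is non-characteristic for $\La_\full$. Define the poset
\[ \Theta_X=\{a\in\Z^N\mid X\cap(a+(0,1)^N)\neq\emptyset\}. \]
The following lemma goes back to Bondal \cite{Bon}; see also \cite{FH}.

\begin{lemma}\label{l:probe}
For $a\in\Theta_X$, the sheaf $L_a|_X$ co-represents on $Sh^\dm(X,\La_\full|_X)$ the stalk at any point $x\in X\cap(a+(0,1)^N)$. These stalks give an equivalence
\[ Sh^\dm(X,\La_\full|_X)\simeq\Fun(\Theta_X,\Vect),\qquad F\mapsto(F_a)_a, \]
under which restriction of sheaves is restriction of functors.
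\end{lemma}

\begin{proof}
Let $(y,\xi)\in\La_\full$ with $y\in a+\R^N_{>0}$ and $\xi\neq0$. If $\xi_i\neq0$, then $y_i$ is an integer, so $y_i\geq a_i+1>x_i$. Hence $\la\xi,y-x\ra<0$. The outward conormals of a convex neighborhood of $x$ are positive on $y-x$. So dilating such neighborhoods inside $X\cap(a+\R^N_{>0})$ is a non-characteristic deformation \cite[Proposition 2.7.2]{KS}, and $\Hom(L_a|_X,F)=F_x$.

The support of $F$ is the closure of the union of the open cubes on which $F\neq0$. Otherwise $SS(F)$ would contain a whole conormal line, which $\La_\full|_X$ does not. Thus the $L_a|_X$ are compact generators. Finally, $\Hom(L_b|_X,L_a|_X)$ is $\C$ if $a\leq b$ and is $0$ otherwise.
\end{proof}

We write $\Theta_l$ for $\Theta_{X_l}$. It consists of finitely many $\MM$-orbits, and $\Theta_l\subset\Theta_{l'}$ for $l'$ close to $l$. It is connected, since the constant sheaf is indecomposable.

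For $X=\R^N$, the lemma identifies $Sh^\dm(\La_\full)$ with the derived category of graded $S$-modules, and $L_a$ with the free module generated in degree $a$. The microlocal stalk along $\La_{a,I}$ is the total complex of the stalks $F_{a-e_J}$, $J\subset I$, which is a Koszul complex. A closed subskeleton is cut out by the vanishing of microlocal stalks at smooth points \cite{Nad, GPS}. So for any skeleton,
\begin{equation}\label{e:cells}
Sh^\dm(\La)=\{F\mid (F\otimes_SS_I)_a=0\text{ whenever }\La_{a,I}\not\subset\La\}.
\end{equation}
This category is closed under limits and colimits. Hence $F\mapsto F_a$ is co-represented on it by an object $P_a$, the \emph{probe}. The probes are compact generators.

\begin{definition}
An object $F$ is {\bf $R$-finite} if $\bigoplus_{m\in\MM}H^*(F_{b+m})$ is a finitely generated $R$-module for every $b$. A skeleton is $R$-finite if all its probes are.
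\end{definition}

\subsection{Window skeletons}

\begin{theo}\label{t:hms}
For any window $W$, there is an equivalence
\[ Sh^w(\R^N/\MM,\wb\La_W)\simeq D^b(A_W\text{-}\mathrm{mod})^{op} \]
taking the images of the $L_w$, $w\in\wt W$, to the summands of $A_W$. The same holds for $Sh^w(\La_W)$ and $\MM$-graded modules.
\end{theo}

\begin{proof}
Sheaves on $\R^N/\MM$ correspond to $\Z^k$-graded $S$-modules. The proof is the same for both gradings, and we use the notation of the $\Z^N$-grading. The exact functor $e(G)=\bigoplus_{w\in\wt W}G_{-w}$, from finitely generated graded $S$-modules to finitely generated graded $A_W$-modules, has a fully faithful left adjoint. So it is the quotient by the Serre subcategory $\ker e$.

We have $\La_{a,I}\subset\La_W$ if and only if some $w\in\wt W$ satisfies $w\leq a$ and $w_I=a_I$. This says that $e(T_aS_I)\neq0$. By \eqref{e:cells}, $Sh^\dm(\La_W)$ is the right orthogonal of the duals of those $T_aS_I$ that lie in $\ker e$.

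These modules generate a thick subcategory containing $\ker e$. Indeed, a module in $\ker e$ is filtered by modules $T_a(S/\mathfrak p)\in\ker e$, with $\mathfrak p$ a homogeneous prime. Let $I=\{i\mid x_i\in\mathfrak p\}$. Then $S/\mathfrak p$ and $S_I$ are non-zero in the same monoid of degrees. So $T_a(S/\mathfrak p)$ has a finite resolution by projective $S_I$-modules, each a summand of a free $S_I$-module in $\ker e$.

By \cite[Theorem 2.1]{Nee}, $Sh^w(\La_W)^{op}$ is therefore the idempotent completion of the quotient of $D^b(\mathrm{gr}\,S)$ by the complexes with cohomology in $\ker e$. By \cite[Theorem 3.2]{Miy}, this quotient is the bounded derived category of the Serre quotient, which is already idempotent complete.
\end{proof}

\begin{corollary}\label{c:gldim}
If $A_W$ has finite global dimension, then the $L_w$, $w\in\wt W$, generate $Sh^w(\La_W)$, and $\La_W$ is $R$-finite. Conversely, if $\bigoplus_{m\in\MM}\Ext^*(T_{-m}F,G)$ is bounded for all $F,G\in Sh^w(\La_W)$, then $A_W$ has finite global dimension.
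\end{corollary}

\begin{proof}
The first statement is immediate. For the second, let $F$ and $G$ correspond to graded simple modules.
\end{proof}

\subsection{GIT skeletons}\label{ss:git}
Let $j$ be the inclusion of the semistable locus for $C$, whose complement is $\bigcup_{I\notin\Sigma_C}\{x_I=0\}$. Write $F_C=j_*j^*F$. By \eqref{e:cells}, $Sh^\dm(\La_C)$ is the image of $j_*$. So it is the torus-equivariant quasi-coherent derived category of $\xcal_C$, and its probes are the line bundles $(L_a)_C$. The usual formula for their cohomology \cite[Chapter 9]{CLS} reads
\begin{equation}\label{e:cohomology}
\Ext^p((L_b)_C,(L_a)_C)=\wt H^{p-1}\big(\Sigma_C|_{\{i\,:\,b_i<a_i\}}\big).
\end{equation}
Since $\xcal_C$ is proper over $\operatorname{Spec}R$, the skeleton $\La_C$ is $R$-finite.

\section{Chord-free Skeletons and the Restriction Functor}\label{s:chord}

Translation along $\one$ preserves each fiber $X_l$ and plays the role of a Reeb flow. A \emph{chord of length $t$} of $\La_l$ is a pair of points $(x,\xi),(x+t\one,\xi)\in\La_l$ with $\xi\neq0$. We call $\La$ \emph{chord-free} if no $\La_l$ has a chord of length in $(0,1)$. The goal of this section is the following criterion.

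\begin{theo}\label{t:chord}
Let $\La$ be a chord-free, $R$-finite skeleton containing the zero section, and let $l\in\R^k$. Let $\La'$ be a chord-free skeleton with $\La_l\subset\La'_l$, for instance $\La'=\La$. Then
\[ \rho_l: Sh^\dm(\La)\to Sh^\dm(X_l,\La'_l) \]
is an equivalence.
\end{theo}

\subsection{Chords and circuits}

\begin{lemma}\label{l:chords}
The skeleton $\La_C$ is chord-free, and so is $\La_W$ if $W$ is separated. For each $l$, the lengths of the chords of $\La_{\full,l}$ form a closed discrete set.
\end{lemma}

\begin{proof}
Lift a chord of length $t\notin\Z$ to points $(x,\xi)$ and $(x+t\one,\xi')$ of the skeleton. The supports $I$ and $I'$ of $\xi$ and $\xi'$ are disjoint, because $x_I$ and $(x+t\one)_{I'}$ are integral. Since $\xi'-\xi$ vanishes on $\MM$, there is a circuit with $Z_+\subset I$ and $Z_-\subset I'$.

This is impossible if $I$ and $I'$ are disjoint simplices of a triangulation, so $\La_C$ is chord-free.

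Suppose that $0<t<1$ and that the two points lie in $SS(L_w)$ and $SS(L_{w'})$. For $i\in I$ we have $w'_i\leq x_i+t=w_i+t$, so $w'_i\leq w_i$. For $i\in I'$ we have $w'_i=x_i+t>w_i$. So $(w,w')$ crosses $Z$.

Finally, fix an integral $\lambda$ giving the relation of $Z$. Then $\lambda(l)=\sum_i\lambda(\beta_i)x_i$ lies in $\Z-t\sum_{i\in Z_-}\lambda(\beta_i)$. This confines $t$ to finitely many arithmetic progressions.
\end{proof}

\subsection{Full faithfulness}
Let $U\subset\R^k$ be a convex open set or a point, and let $X=\mu^{-1}(U)$. Define $p,\alpha: X\times\R\to X$ by $p(x,t)=x$ and $\alpha(x,t)=x+t\one$. For $F\in Sh^\dm(X,\La_\full|_X)$, all covectors of $SS(F)$ are non-positive on $\one$, and so
\[ T_tF\simeq p_*\Gamma_{X\times(t,\infty)}\alpha^{-1}F . \]
Restriction of sections gives Tamarkin's natural morphisms $\kappa:T_sF\to T_tF$ for $s\leq t$, see \cite{GS}. On $L_a$ they are induced by inclusions of open sets, and they commute with restriction to fibers.

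\begin{lemma}\label{l:ff}
Let $\La$ be a skeleton and $G,F\in Sh^\dm(X,\La|_X)$.
\begin{enumerate}
\item Suppose that no $\La_l$ with $l\in U$ has a chord of length in $(s,s')$. Then $\kappa$ induces an isomorphism $\Hom(G,T_sF)\to\Hom(G,T_tF)$ for $s\leq t<s'$.
\item If $\La$ is chord-free and $l\in U$, then $\Hom(G,F)\to\Hom(G|_{X_l},F|_{X_l})$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathcal H=\uhom(p^{-1}G,\alpha^{-1}F)$. By \cite[Proposition 5.4.14]{KS}, the covectors of $SS(\mathcal H)$ at $(x,t)$ have the form
\[ (\xi'-\xi,\ \la\xi',\one\ra),\qquad (x,\xi),\ (x+t\one,\xi')\in\La|_X . \]
For $t\in(s,s')$, such a covector vanishes on $\MM$ only if $\xi=\xi'=0$. This bound is closed and $\MM$-invariant, so it also holds for the direct image of $\mathcal H$ on $(X/\MM)\times\R$. That space is proper over $U\times\R$. By \cite[Proposition 5.4.4]{KS}, the direct image of $\mathcal H$ on $U\times\R$ is locally constant over $U\times(s,s')$. Its sections over $U\times(t,\infty)$ are $\Hom(G,T_tF)$, which proves (1).

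(2) Applying (1) on $X$ and on $X_l$, we may replace $F$ by $T_{1/2}F$. The same estimate shows that $\uhom(G,T_{1/2}F)$ is non-characteristic for the fibers of $\mu$, and that its direct image on $U$ is locally constant. Now $i^!$, for $i:X_l\to X$, commutes with direct images, and $i^!\uhom(G,-)=\uhom(i^{-1}G,i^!-)$. On non-characteristic sheaves $i^!$ is a shift of $i^{-1}$. So the stalk of this local system at $l$ is $\Hom(G|_{X_l},T_{1/2}F|_{X_l})$.
\end{proof}

\subsection{Proof of Theorem \ref{t:chord}}
Let $\dcal=Sh^\dm(X_l,\La_{\full,l})$, and write $L_a$ for $L_a|_{X_l}$. The functor $\rho=\rho_l:Sh^\dm(\La)\to\dcal$ is fully faithful by Lemma \ref{l:ff}. It preserves limits and colimits by Lemma \ref{l:probe}. Let $\rho^L$ be its left adjoint, let $\Pi=\rho\rho^L$, and let $\eta:\mathrm{id}\to\Pi$ be the unit. For $a\in\Theta_l$ we have $\Pi L_a=\rho P_a$. The cone $K_a$ of $L_a\to\Pi L_a$ satisfies
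\begin{equation}\label{e:Ka}
\Hom(K_a,\rho E)=0\qquad\text{for all }E\in Sh^\dm(\La).
\end{equation}
By Lemma \ref{l:chords}, we can fix $0<\epsilon<1$ such that $\Lambda_{\full,l}$ has no chord of length in $(-\epsilon,0)$. Put $t=1-\epsilon$. We will show that $\kappa:F\to T_tF$ factors through $\Pi F$ for every $F\in\dcal$.

\medskip
{\bf Step 1: duality.} Let $G\in\dcal$ have compact support and finite dimensional stalks, and let $K\in\dcal$. We claim that
\begin{equation}\label{e:duality}
\Hom(G,T_{-\epsilon}K)^\vee\simeq\Hom(K,G)[n].
\end{equation}
For $0<s<\epsilon$, the singular supports of $G$ and $T_{-s}K$ meet only in the zero section. By Lemma \ref{l:ff}(1) and \cite[Proposition 5.4.14]{KS},
\[ \Hom(G,T_{-\epsilon}K)\simeq\Hom(G,T_{-s}K)\simeq\Gamma_c(X_l,D'G\otimes T_{-s}K), \]
where $D'G=\uhom(G,\C_{X_l})$. The colimit of $T_{-s}K$ as $s\to0^+$ is $K$, as one checks on the generators $L_a$. So the left side is $\Gamma_c(X_l,D'G\otimes K)$, and \eqref{e:duality} is Verdier duality.

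\medskip
{\bf Step 2: boundedness.} Fix $a,b\in\Theta_l$. For $m\in\MM$, put
\[ H_0(m)=\Hom(T_{-m}\rho P_b,\ T_{-\epsilon}K_a). \]
We claim that $H_0(m)=0$ for $|m|\ll0$. Embed $X_l$ in $\R^{2N}$ by $x\mapsto(x,x-\epsilon\one)$ and apply Lemma \ref{l:probe} there. Both $\rho P_b$ and $T_{-\epsilon}K_a$ become functors on a subposet of $\Z^{2N}$ with finitely many $\MM$-orbits. In other words, they are complexes of $\MM$-graded modules over a finite $R$-algebra. Their total cohomology is finitely generated, because $\La$ is $R$-finite.

Resolve $\rho P_b$ by a bounded above complex of finitely generated projectives. This shows that $\bigoplus_mH^i(H_0(m))$ is a finitely generated $R$-module for each $i$. It vanishes for all but finitely many $i$, since sheaves on a manifold have finite homological dimension. The claim follows.

\medskip
{\bf Step 3: vanishing.} Let $x^{m_1},\dots,x^{m_r}$ be non-constant monomials generating $R$. Define objects of $Sh^\dm(\La)$ by
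\[ G_0=P_b,\qquad G_j=\cone(x^{m_j}:T_{-m_j}G_{j-1}\to G_{j-1}), \]
and put $H_j(m)=\Hom(T_{-m}\rho G_j,T_{-\epsilon}K_a)$. There are exact triangles
\[ H_j(m)\to H_{j-1}(m)\to H_{j-1}(m+m_j)\xrightarrow{+1}. \]
By Step 2, each $H_j(m)$ vanishes for $|m|\ll0$. So if $H_j$ is identically zero, then so is $H_{j-1}$.

The Koszul complex $G_r$ is $R$-finite, and its cohomology is killed by all the $x^{m_j}$. Hence $\rho G_r$ has compact support and finite dimensional stalks. By \eqref{e:duality} and \eqref{e:Ka}, $H_r=0$. Therefore $H_0=0$. Taking $m=\one$, which lies in $\MM$ by the Calabi-Yau condition, we obtain
\begin{equation}\label{e:vanish}
\Hom(\Pi L_b,T_tK_a)=0\qquad\text{for all }a,b\in\Theta_l .
\end{equation}

\medskip
{\bf Step 4: factorization.} Let $\Phi$ and $\Psi$ be colimit preserving functors from $\dcal$ to sheaves on $X_l$. By Lemma \ref{l:probe}, the complex $\Nat(\Phi,\Psi)$ of natural transformations is the homotopy limit of $\Hom(\Phi L_b,\Psi L_a)$ over the pairs $a\leq b$ in $\Theta_l$. By \eqref{e:vanish}, the map $\Nat(\Pi,T_t)\to\Nat(\Pi,T_t\Pi)$ is an isomorphism. So there is $\sigma:\Pi\to T_t$ with $T_t\eta\circ\sigma=\kappa_\Pi$.

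For $a\leq b$ we have $\Hom(L_b,T_tL_a)=\C$, spanned by the inclusion. Since $\Theta_l$ is connected, $H^0\Nat(\mathrm{id},T_t)=\C\kappa$. Thus $\sigma\eta=c\kappa$ for a scalar $c$. On the constant sheaf both $\eta$ and $\kappa$ are isomorphisms, and the equation defining $\sigma$ gives $c=1$.

\medskip
{\bf Step 5: conclusion.} Let $F\in Sh^\dm(X_l,\La'_l)$. The object $\Pi F$ also lies in this category. By Lemma \ref{l:ff}(1) for $\La'$, there is $r:\Pi F\to F$ with $\sigma_F=\kappa r$. Then $\kappa r\eta=\kappa$, and the same lemma gives $r\eta=\mathrm{id}_F$. So $F$ is a retract of $\Pi F$, and hence lies in the image of $\rho$. \qed

\section{Combinatorics of Separated Windows}\label{s:comb}

A \emph{box} is a product $\B=\prod_i\B_i$ of intervals of $\Z$, possibly unbounded. We write $[a,b]$ for the box $\{y\mid a\leq y\leq b\}$. In this section we establish the following.

\begin{theo}\label{t:comb}
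Let $W$ be separated. Then $|W|\leq\Vol(\Delta)$. If equality holds, then every non-empty poset $\wt W\cap[a,b]$ has the homology of a point, and $A_W$ has finite global dimension.
\end{theo}

We first compute some Euler characteristics, and then show that they determine the homology.

\subsection{Euler forms}\label{ss:euler}
Let $\F$ be the fraction field of the group ring $\Z[\MM]$, whose monomials we write $z^m$. Call $E\subset[N]$ \emph{spanning} if $(v_i)_{i\in E}$ spans $\NN_\R$. For such $E$ and $a,b\in\Z^E$, put
\[ h_E(b,a)=\sum_{m\in\MM,\ a\leq b+m_E}z^m . \]
This lies in the integral domain of series supported in a translate of the pointed cone $\{m_E\geq0\}$, and it represents an element of $\F$.

If $I$ is spanning and $|I|=n$, then $V_I=\Z[\Z^I]\otimes_{\Z[\MM]}\F$ has dimension
\[ d_I=[\Z^I:\MM]=|\det(\beta_j:j\notin I)|, \]
the normalized volume of the simplex $I$. The function $h_I$ extends to a form on $V_I$ that is sesquilinear for $z^m\mapsto z^{-m}$.

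Let $\Sigma$ be a triangulation of $\conv(v_i:i\in E)$ with vertices in $E$. Let $V_\Sigma=\bigoplus_IV_I$ and $\la\cdot,\cdot\ra_\Sigma=\sum_Ih_I$, where $I$ runs over the maximal simplices. Every $a\in\Z^E$ defines a vector $(z^{a_I})_I\in V_\Sigma$. Brion's localization formula \cite{Bri}, \cite[Section 13.2]{CLS} says that
\begin{equation}\label{e:brion}
\la b,a\ra_\Sigma=\sum_{m\in\MM}\Big(1-\chi\big(\Sigma|_{\{i\in E\,:\,b_i+m_i<a_i\}}\big)\Big)z^m .
\end{equation}
The right side is the character of the cohomology of a line bundle on the toric stack of $\Sigma$, as in \eqref{e:cohomology}. By properness it lies in the above ring of series.

\begin{lemma}\label{l:good}
Suppose that no pair $(b+m_E,a)$, $m\in\MM$, crosses a circuit $Z\subset E$ with $Z_+\in\Sigma$. Then $\la b,a\ra_\Sigma=h_E(b,a)$.
\end{lemma}

\begin{proof}
Suppose that $D=\{i\in E\mid b_i+m_i<a_i\}$ is non-empty. By hypothesis, $\conv(v_i:i\in D)$ is disjoint from $\Sigma|_{E\setminus D}$. The complement of $\Sigma|_{E\setminus D}$ retracts onto $\Sigma|_D$. So $\Sigma|_D$ is a retract of a non-empty convex set, and its term in \eqref{e:brion} vanishes.
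\end{proof}

Let $W$ be separated. By Lemma \ref{l:good}, a set of representatives of $\wt W_E/\MM$ has Gram matrix $H=(h_E(w,w'))$ in $V_\Sigma$. This matrix encodes the zeta function of the locally finite poset $\wt W_E$. So it is invertible, and $H^{-1}$ encodes the M\"obius function. Hence the representatives are linearly independent in $V_\Sigma$. For $E=[N]$ this gives
\begin{equation}\label{e:count}
|W|\leq\Vol(\Delta),\quad\text{with equality if and only if $\wt W$ spans $V_\Sigma$.}
\end{equation}
For the rest of this section we assume that equality holds.

\begin{proposition}\label{p:euler}
Let $E\subset[N]$ and $a\in\Z^E$.
\begin{enumerate}
\item If $\wt W_E\cup\{a\}$ is separated, then $a\in\wt W_E$.
\item Let $I\subset E$ with $|I|\geq2$. If $a+e_J\in\wt W_E$ for all $\emptyset\neq J\subsetneq I$, then $a$ or $a+e_I$ lies in $\wt W_E$.
\end{enumerate}
\end{proposition}

\begin{proof}
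Assume first that $E$ is spanning. In case (1), put $b=a$ and pick any $i\in E$. In case (2), put $b=a+e_I$ and pick $i\in I$. Let $\Sigma$ be a placing triangulation for $E$ in which $v_i$ is placed last. By placing the remaining points we extend it to a triangulation of $\Delta$. So by \eqref{e:count} the representatives of $\wt W_E/\MM$ span $V_\Sigma$, and they form a basis. Therefore
\begin{equation}\label{e:schur}
\la b,a\ra_\Sigma=\sum_{w,w'}\la b,w\ra_\Sigma\,(H^{-1})_{w,w'}\,\la w',a\ra_\Sigma .
\end{equation}

Lemma \ref{l:good} applies to the pairs $(b,w)$ and $(w',a)$. In case (1) this is the hypothesis. In case (2), both $b-e_i$ and $a+e_i$ lie in $\wt W_E$, so a circuit crossed by such a pair has $i\in Z_+$. The relative interior of the simplex $Z_+$ meets $\conv(v_j:j\in E\setminus i)$, which is a union of simplices of $\Sigma$ not containing $i$. Hence $Z_+\notin\Sigma$.

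Now compare constant terms in \eqref{e:schur}. On the left we get $1$, by \eqref{e:brion} and $a\leq b$. On the right we get the sum of the M\"obius function over all pairs in $\wt W_E\cap[a,b]$, which is the Euler characteristic of this poset by Hall's theorem. So the poset is not empty, which proves (1). Nor is it the proper part of a Boolean lattice, whose order complex is a sphere. This proves (2).

If $E$ is not spanning, enlarge it to a spanning set $E'$ with the same circuits. By (1) for $E'$ we have $\wt W_{E'}=\wt W_E\times\Z^{E'\setminus E}$, and both statements for $E$ follow from those for $E'$.
\end{proof}

\subsection{Intermediate values}

\begin{lemma}\label{l:convex}
Let $w,w'\in\wt W$ and $j\in[N]$, and let $c$ be an integer between $w_j$ and $w'_j$. Then the smallest box containing $w$ and $w'$ contains a point $y\in\wt W$ with $y_j=c$.
\end{lemma}

\begin{proof}
We first prove the statement for $\wt W_Z$, where $Z$ is a circuit containing $j$. Write $y\preceq y'$ if $y\leq y'$ on $Z_+$ and $y\geq y'$ on $Z_-$. Let $\ucal\subset\Z^Z$ be the upper set for $\preceq$ generated by $\wt W_Z$. Since $\one\in\MM$, we can put
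\[ \ucal'=\ucal+e_{Z_+}=\ucal-e_{Z_-}. \]
As in \cite{Tom}, the set $\ucal\setminus\ucal'$ is separated and contains $\wt W_Z$. By Proposition \ref{p:euler}(1), it equals $\wt W_Z$.

Consider the slice $y_j=c$ of the box. Its $\preceq$-largest element lies above $w$ or $w'$, so it is in $\ucal$. Its smallest element lies below $w$ or $w'$, so it is not in $\ucal'$. Let $y$ be a minimal element of the intersection of the slice with $\ucal$. Either $y$ is the smallest element of the slice, or a unit step down from $y$ leaves $\ucal$. In both cases $y\notin\ucal'$, so $y\in\wt W_Z$.

Next we prove the following claim by induction on $|E|$: if a box $\B$ satisfies $\B_Z\cap\wt W_Z\neq\emptyset$ for all circuits $Z\subset E$, then $\B_E\cap\wt W_E\neq\emptyset$. Fix $i\in E$. For a circuit $Z\subset E$ containing $i$, let
\[ J_Z=\{y_i\mid y\in\wt W_Z,\ y_{Z\setminus i}\in\B_{Z\setminus i}\}. \]
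This is an interval by the first part, and it meets $\B_i$. By induction applied to $E\setminus i$, the $J_Z$ have a common point. Finitely many pairwise intersecting intervals have a common point, so we may shrink $\B_i$ to a point and keep the hypothesis. After doing this for every $i\in E$, the claim follows from Proposition \ref{p:euler}(1).

The lemma is the claim for $E=[N]$ and the slice $y_j=c$ of the given box.
\end{proof}

\subsection{Shadows of boxes}
Let $\B$ be a box such that $\B_i$ has exactly two elements for each $i\in I$. Identify $\B_I$ with the poset of subsets of $I$. The \emph{shadow} of $\B$ is the image of $\wt W\cap\B$ in $\B_I$.

\begin{lemma}\label{l:shadow}
Let $|I|\geq2$. Suppose the shadow contains all subsets of size $|I|-1$, or all subsets of size $1$. Then it contains $I$ or $\emptyset$.
\end{lemma}

\begin{proof}
Consider counterexamples with $|I|$ minimal. The shadow of any of them consists of all the proper non-empty subsets of $I$. Indeed, suppose it contains all $I\setminus i$ and misses some $J$ with $\emptyset\neq J\subsetneq I$. Fixing the coordinates in $J$ at their upper values gives a counterexample on $I\setminus J$. The other case is symmetric.

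Let $j\notin I$. We claim that $\B_j$ can be replaced by $\Z$ or by a point, so that $\B$ remains a counterexample. If $\Z$ does not work, there is $y\in\wt W$ that satisfies all the conditions of $\B$ except the $j$-th, and that maps to $I$ or $\emptyset$. By symmetry assume that it maps to $I$. Let $c$ be the endpoint of $\B_j$ nearest to $y_j$. For $i\in I$, choose $y'\in\wt W\cap\B$ mapping to $I\setminus i$. Lemma \ref{l:convex} gives a point of $\wt W$ between $y$ and $y'$ with $j$-th coordinate $c$. This point lies in $\B$, so it does not map to $I$, and hence it maps to $I\setminus i$. Thus $\B_j=\{c\}$ works.

Do this for every $j\notin I$, and let $E$ be the set of coordinates on which $\B$ is bounded. The result contradicts Proposition \ref{p:euler}(2).
\end{proof}

\begin{lemma}\label{l:below}
Let $Y=\wt W\cap[a,b]$ be non-empty. Let $I$ be a minimal set such that no $y\in Y$ has $y_I=b_I$. Then some $y\in Y$ has $y_i<b_i$ for all $i\in I$.
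\end{lemma}

\begin{proof}
We use induction on $|I|$, the case $|I|=1$ being clear. For $i\in I$, choose $y^i\in Y$ agreeing with $b$ on $I\setminus i$, with $y^i_i$ as large as possible. If $y^i_i=b_i-1$ for all $i$, apply Lemma \ref{l:shadow} to the part of $[a,b]$ where $y_i\geq b_i-1$ for $i\in I$.

Otherwise $y^i_i<b_i-1$ for some $i$. Then no point of the slice $Y'=\{y\in Y\mid y_i=b_i-1\}$ agrees with $b$ on $I\setminus i$. For each $j\in I\setminus i$, Lemma \ref{l:convex} applied to $y^i$ and $y^j$ gives a point of $Y'$ that agrees with $b$ on $I\setminus\{i,j\}$. So the induction hypothesis applies to $Y'$ and $I\setminus i$, and it gives the required point.
\end{proof}

\subsection{Proof of Theorem \ref{t:comb}}
The inequality is \eqref{e:count}. We prove that a non-empty $Y=\wt W\cap[a,b]$ has the homology of a point, by induction on the size of the box. This is clear if $b\in Y$. Otherwise choose $I$ as in Lemma \ref{l:below}. The lower sets $\{y\in Y\mid y_i<b_i\}$, $i\in I$, cover $Y$, so their order complexes cover that of $Y$. Their intersections come from smaller boxes, and are non-empty by Lemma \ref{l:below}. The claim follows from Mayer--Vietoris.

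Let $Q_a$ be the restriction of the functor $L_a$ to the poset $\wt W$. The derived left Kan extension of $Q_a$ to $\Z^N$ has as value at $b$ the chain complex of $\wt W\cap[a,b]$. By what we just proved, it is concentrated in degree $0$, and is a submodule of the free $S$-module $L_a$. Kan extension takes a minimal projective resolution of $Q_a$ to a minimal free resolution of this submodule. So $Q_a$ has projective dimension at most $N$. The simple module at $w\in\wt W$ has a Koszul resolution by the $Q_{w+e_J}$, $J\subset[N]$. Hence $A_W$ has finite global dimension. \qed

\section{Global Window Skeleton and Wall-Crossing}\label{s:global}

\subsection{Stable regions}
By Theorem \ref{t:chord} and Lemmas \ref{l:chords} and \ref{l:ff}, the restrictions
\begin{equation}\label{e:LaC}
Sh^\dm(\La_C)\to Sh^\dm(\mu^{-1}(U),\La_C)\to Sh^\dm(X_l,\La_{C,l})
\end{equation}
are equivalences for all convex open $U$ and all $l\in U$.

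\begin{lemma}\label{l:stable}
Let $U$ be a translate of $C$. If $F\in Sh^\dm(\La_\full)$ has $SS(F)\subset\La_C$ over $U$, then $F\to F_C$ is an isomorphism over $U$.
\end{lemma}

\begin{proof}
Let $\Theta=\Theta_{\mu^{-1}(U)}$. We first note that $G_C=0$ if $G$ vanishes on $\Theta$. For a maximal $I\in\Sigma_C$, choose $u\in\Z_{>0}^{I^c}$ with $\mu(u)\in C$. Then $a+su\in\Theta$ for every $a$ and all $s\gg0$, so $G[x_j^{-1}:j\notin I]=0$. These charts cover the semistable locus.

By \eqref{e:LaC}, there is $F'\in Sh^\dm(\La_C)$ with $F'|_\Theta\simeq F|_\Theta$. Let $F''$ be the left Kan extension of this common restriction. The maps $F\leftarrow F''\to F'$ are isomorphisms over $U$, so they become isomorphisms under $(-)_C$. The lemma follows, since $F'=F'_C$.
\end{proof}

Let $\La$ be a non-characteristic interpolation. By Lemma \ref{l:stable}, $\rho_lF\simeq\rho_lF_C$ for $F\in Sh^\dm(\La)$ and $l$ in a translate of $C$. Together with \eqref{e:LaC}, this shows that
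\begin{equation}\label{e:equiv}
(-)_C:Sh^\dm(\La)\to Sh^\dm(\La_C)\quad\text{is an equivalence.}
\end{equation}
For two chambers we obtain an equivalence $\Phi:Sh^\dm(\La_C)\to Sh^\dm(\La_{C'})$ with $\Phi(F_C)=F_{C'}$ for $F\in Sh^\dm(\La)$. It commutes with $T_m$ for $m\in\MM$.

\subsection{Periodicity along a wall}
The next proposition is the source of all our necessary conditions.

\begin{proposition}\label{p:periodic}
Let $\La$ be a non-characteristic interpolation, and let $u\in\Z^N$ satisfy $\mu(u)\in\wb C\cap\wb{C'}$. After replacing $u$ by a positive multiple, we have $\Phi T_{su}E\simeq T_{su}\Phi E$ for all $E\in Sh^\dm(\La_C)$ and all $s\in\Z$.
\end{proposition}

\begin{proof}
Let $U$ and $U'$ be translates of $C$ and $C'$ over which $\La$ equals $\La_C$ and $\La_{C'}$. Fix $l\in U$ and $l'\in U'$. For $j\geq0$, the translate $\La^j=\La-ju$ is a non-characteristic interpolation with the same $U$ and $U'$. Its equivalence is $\Phi^j=T_{ju}\Phi T_{-ju}$. Only finitely many $\MM$-orbits of cells meet the preimage of the segment $[l,l']$. So there are $i<j$ with $\La^i_y=\La^j_y$ for all $y\in[l,l']$.

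Let $F\in Sh^\dm(\La^i)$. For $y\in[l,l']$, let $G^y\in Sh^\dm(\La^j)$ be the object, unique up to isomorphism, with $\rho_yG^y\simeq\rho_yF$. If $y'$ is close to $y$, then $\Theta_y\subset\Theta_{y'}$. So $\rho_yG^{y'}\simeq\rho_yF$ by Lemma \ref{l:probe}, and $G^{y'}\simeq G^y$. Hence a single $G\in Sh^\dm(\La^j)$ is isomorphic to $F$ on both $X_l$ and $X_{l'}$. By Lemma \ref{l:stable} and \eqref{e:LaC}, $G_C\simeq F_C$ and $G_{C'}\simeq F_{C'}$. So $\Phi^i$ and $\Phi^j$ agree on isomorphism classes, and the multiple $(j-i)u$ works.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
The implication $(2)\Rightarrow(3)$ is Theorem \ref{t:comb}.

\medskip
$(3)\Rightarrow(1)$. By Lemma \ref{l:chords} and Corollary \ref{c:gldim}, $\La_W$ is chord-free and $R$-finite. By Theorem \ref{t:chord}, every $\rho_l$ is an equivalence. By Lemma \ref{l:ff}(2), so are the two restrictions in the statement.

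Let $(x,\xi)\in SS(L_w)$ with $w\in\wt W$ and $\mu(x)\in C_W$, and let $I$ be the support of $\xi$. Then $\mu(x-w)$ lies in $C$ and in $\cone(\beta_j:j\notin I)$, so $I\in\Sigma_C$. Thus $\La_W\subset\La_C$ over $C_W$, as was observed in \cite{HZ}. Now apply Theorem \ref{t:chord} with $\La'=\La_C$ and $l\in C_W$. Together with \eqref{e:LaC}, it shows that every object of $Sh^\dm(\La_C)$ agrees over $C_W$ with an object of $Sh^\dm(\La_W)$. The singular supports of the constant sheaves on $\{x_i>a_i\text{ for }i\in I\}$, for $a\in\Z^N$ and $I\in\Sigma_C$, have union $\La_C$. So $\La_W=\La_C$ over $C_W$.

\medskip
$(1)\Rightarrow(2)$. Suppose that a pair $(w,w')$ in $\wt W$ crosses a circuit $Z$, whose relation is given by $\lambda\in(\R^k)^\vee$. The weights $\beta_j$, $j\notin Z$, span $\ker\lambda$. Choose $u\in\Z^N$, zero on $Z$ and positive off $Z$, such that $\mu(u)$ lies on no other hyperplane spanned by weights. Let $C_\pm$ be the two chambers adjacent to $\mu(u)$, where $C_\pm$ lies on the side $\pm\lambda>0$. Then $Z_-$ is a face of $\Sigma_{C_+}$ and a minimal non-face of $\Sigma_{C_-}$.

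By Proposition \ref{p:periodic}, for large and divisible $s$ the groups
\[ \Ext^*\big((L_{w+su})_{C_\pm},(L_{w'})_{C_\pm}\big)=\wt H^{*-1}(\Sigma_{C_\pm}|_{Z_-}) \]
are the same for the two signs. Here we used \eqref{e:cohomology}. But one complex is a simplex and the other is its boundary. This contradiction shows that $W$ is separated.

By \eqref{e:equiv} and Corollary \ref{c:gldim}, $A_W$ has finite global dimension, and the $L_w$ generate $Sh^w(\La_W)$. By \eqref{e:equiv} again, the $(L_w)_C$ have no higher Ext groups and generate all line bundles on $\xcal_C$. This is the tilting statement. The classes of line bundles span $V_{\Sigma_C}$, because $z^a\prod_{i\in I}(1-z_i)$ has a non-zero component only in $V_I$. So $\wt W$ spans $V_{\Sigma_C}$, and $|W|=\Vol(\Delta)$ by \eqref{e:count}. \qed

\subsection{Proof of Corollary \ref{c:polygon}}
Let $E\subset[N]$ contain one index for each vertex of $\Delta$. We first choose an $\MM$-invariant poset $Y\subset\Z^E$, with finitely many orbits, whose algebra has finite global dimension. If $n\leq2$, take $Y=\Z^E$. Its algebra is a skew group algebra of a polynomial ring.

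If $n=3$, we use Broomhead's theorem \cite[Theorem 8.6]{Bro}, see also \cite{SV2}. It says that a Gorenstein toric ring $R$ of dimension three has a finite sum of rank one reflexive modules whose endomorphism ring is Cohen--Macaulay and has finite global dimension. Let $Y$ be the preimage in $\Z^E$ of their classes. The local cohomology $H^2_{\mathfrak m}$ of a rank one reflexive module, in degree $u\in\Z^E$, is the reduced $H_0$ of the part of $\partial\Delta$ spanned by the vertices with $u_i\geq0$ (see for instance \cite[Section 2]{Tom}). So for $w,w'\in Y$, the vertices with $w_i\geq w'_i$ are consecutive on $\partial\Delta$.

Extend each $w\in Y$ to the consecutive lattice points $p_0,\dots,p_r$ of each edge of $\Delta$ by
\[ w(p_j)-w(p_{j-1})=\Big\lfloor\frac{w(p_r)-w(p_0)+j-1}{r}\Big\rfloor,\qquad 1\leq j\leq r. \]
These increments sum to $w(p_r)-w(p_0)$, and the rule commutes with adding elements of $\MM$. Evaluating at all the $v_i$ gives a set $\wt W\subset\Z^N$.

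Each increment is a non-decreasing function of $w(p_r)-w(p_0)$, so any difference $w-w'$ is monotone along each edge. Hence $\wt W\simeq Y$ as posets, and $A_W$ has finite global dimension. It also follows that $\{i\mid w_i\geq w'_i\}$ is cut out by a half-space. For $n=3$, if it is neither empty nor everything, it changes along exactly two edges, once on each, and we take a line through the two places of change. So $W$ is separated, and condition (3) of Theorem \ref{t:main} holds. \qed

\section{Obstruction for Even Multiplicities}\label{s:even}

In this section $\La$ is an arbitrary non-characteristic interpolation, and $K$ is the Grothendieck group of $Sh^w(\La)$. We call $J\subset[N]$ \emph{independent}, or a \emph{basis}, if the weights $(\beta_j)_{j\in J}$ are.

\subsection{Wall relations}
Let $B$ be a basis and $f=[F]\in K$. For any chamber $C\subset\cone(\beta_j:j\in B)$, the complexes $F$ and $F_C$ have the same localization at $\prod_{j\in B}x_j$. By \eqref{e:equiv} this localization is perfect. So it has a class
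\[ f^B\in\Z[\Z^{B^c}]\subset V_{B^c}, \]
which does not depend on $C$. Write $q_B(f)=h_{B^c}(f^B,f^B)\in\F$. As at the end of the proof of Theorem \ref{t:main}, the equivalence \eqref{e:equiv} shows that
\begin{equation}\label{e:onto}
K\otimes_{\Z[\MM]}\F\to V_{\Sigma_C}=\bigoplus_{B\,:\,C\subset\cone(\beta_j:j\in B)}V_{B^c}\quad\text{is surjective for every }C.
\end{equation}

\begin{lemma}\label{l:wall}
Let $J$ be independent of size $k-1$, and let $\lambda\neq0$ vanish on its weights. Then for all $f\in K$,
\[ \sum_{j\,:\,\lambda(\beta_j)\neq0}\sign(\lambda(\beta_j))\,q_{J\cup j}(f)=0 . \]
\end{lemma}

\begin{proof}
Choose $u\in\Z^J_{>0}$ such that $\theta=\mu(u)$ lies on no hyperplane spanned by weights other than $\ker\lambda$. Let $C_\pm$ be the adjacent chambers. Let $\mathcal J$ be the collection of sets $J'$ whose weights form a basis of $\ker\lambda$ with $\theta$ in its cone. After replacing $u$ by a multiple, Proposition \ref{p:periodic} holds, and for each $J'\in\mathcal J$ we have $u=u_{J'}+m_{J'}$ with $u_{J'}\in\Z^{J'}_{>0}$ and $m_{J'}\in\MM$. The $m_{J'}$ are distinct.

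Let $f=[F]$ and $s\in\Z$. By Proposition \ref{p:periodic}, the series
\[ \sum_{m\in\MM}\chi\Hom(T_{-m}F_C,T_{-su}F_C)\,z^m=\sum_{B\,:\,B^c\in\Sigma_C}h_{B^c}(f^B,z^{su}f^B) \]
is the same for $C=C_+$ and $C=C_-$. The displayed equality is \eqref{e:brion}, extended bilinearly from line bundles. The bases common to the two chambers cancel. The remaining bases for $C_\pm$ are the sets $J'\cup j$ with $J'\in\mathcal J$ and $\pm\lambda(\beta_j)>0$, and for them $z^u$ acts as the scalar $z^{m_{J'}}$. Therefore
\[ \sum_{J'\in\mathcal J}z^{sm_{J'}}\sum_{j}\sign(\lambda(\beta_j))\,q_{J'\cup j}(f)=0\qquad\text{for all }s\in\Z. \]
By Vandermonde's determinant each inner sum vanishes.
\end{proof}

\subsection{Definiteness}
From now on all multiplicities are even. We index the coordinates by $[N_0]\times\{+,-\}$, where $(i,+)$ and $(i,-)$ both have weight $\beta_i$. Then $\sum_{i\in[N_0]}\beta_i=0$.

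\begin{lemma}\label{l:definite}
Let $J$ be independent of size $k-1$, and let $f\in K$. If $f^{B}=0$ for all bases $B=J\cup(j,+)$, then $f^B=0$ for all bases $B=J\cup(j,-)$.
\end{lemma}

\begin{proof}
We evaluate Lemma \ref{l:wall} at a generic unitary character $\psi$ of $\MM$. Summing the geometric series that defines $h_{B^c}$ gives
\[ q_B(f)(\psi)=\frac1{d_{B^c}}\sum_p\frac{|f^B(p)|^2}{\prod_{\iota\notin B}(1-p_\iota)} , \]
where $p$ runs over the points of $U(1)^N$ that restrict to $\psi$ on $\MM$ and have $p_\iota=1$ for $\iota\in B$.

Let $\psi$ be the restriction of the point with coordinates $y_i$ at $(i,-)$ and $y_ie^{\sqrt{-1}\epsilon_i}$ at $(i,+)$. Here $y\in U(1)^{N_0}$ is generic, and the $\epsilon_i$ are small non-zero real numbers with $\sign\epsilon_i=\sign\lambda(\beta_i)$ whenever $\lambda(\beta_i)\neq0$. The points $p$ that restrict to $\psi$ are
\[ p_{i,-}=y_i\tau^{\beta_i},\qquad p_{i,+}=p_{i,-}e^{\sqrt{-1}\epsilon_i},\qquad\tau\in U(1)^k . \]
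For $B=J\cup(j,-)$, the denominator has three kinds of factors.
\begin{itemize}
\item The partner of $(i,\pm)\in J$ contributes $1-e^{\mp\sqrt{-1}\epsilon_i}$, which does not depend on $j$ or $p$.
\item The index $(j,+)$ contributes $1-e^{\sqrt{-1}\epsilon_j}=-\sqrt{-1}\,\epsilon_j(1+O(\epsilon))$.
\item Each of the other $N_0-k$ values of $i$ contributes
\[ (1-p_{i,-})(1-p_{i,+})=-p_{i,-}\,|1-p_{i,-}|^2\,(1+O(\epsilon)). \]
Here $p_{i,-}$ stays away from $1$ as $\epsilon\to0$, because $y$ is generic.
\end{itemize}
Since $\sum_i\beta_i=0$, the product of the $p_{i,-}$ in the last item is $\prod_{i\in[N_0]}y_i\cdot(1+O(\epsilon))$. So, up to a common non-zero factor, Lemma \ref{l:wall} reads
\[ \sum_{j}\sum_p c_{j,p}\,|f^{J\cup(j,-)}(p)|^2=0, \]
where $c_{j,p}$ is a positive multiple of $\sign(\lambda(\beta_j))\,\epsilon_j^{-1}(1+O(\epsilon))$. For small $\epsilon$ all the $c_{j,p}$ have positive real part, so all the values $f^{J\cup(j,-)}(p)$ vanish.

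This holds for the generic $\psi$ in a non-empty open set. Hence the Laurent polynomial $f^B$ vanishes on a non-empty open subset of $U(1)^{B^c}$, and so it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{t:even}}
A quasi-symmetric action has a non-characteristic interpolation by \cite{HZ}, or by Example \ref{ex:zonotope}. Conversely, let $\La$ be one. Calabi-Yau actions with $k\leq1$ are quasi-symmetric, so assume $k\geq2$.

Fix an independent set $J_0\subset[N_0]\times\{+\}$ of size $k-2$, and let $\Gamma$ be the span of its weights. Choose coordinates on the plane $\R^k/\Gamma$ in which the image of each $\beta_i$ has the form $c_i(a_i,1)$, with $c_i=0$ if $\beta_i\in\Gamma$. Scale them so that
\[ d_{ij}:=|c_ic_j|\,|a_i-a_j| \]
is the absolute determinant of $\beta_i$, $\beta_j$ and the weights of $J_0$. Let $r$ be the rank of the map
\[ K\otimes\F\to\bigoplus_{B\supset J_0}V_{B^c}. \]
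We bound $r$ from both sides.

Suppose that $f^B=0$ for all bases $B=J_0\cup(i,+)\cup(j,+)$. By Lemma \ref{l:definite} with $J=J_0\cup(i,+)$, the same holds for all bases $J_0\cup(i,+)\cup(j,-)$. By the lemma with $J=J_0\cup(j,-)$, it holds for all bases containing $J_0$. Hence
\[ r\leq\sum_{i<j}d_{ij}. \]

Lift one of the vectors $\pm(1,0)$ to $\R^k$, add a large positive combination of the weights of $J_0$, and perturb the result into a chamber $C$. The cone of a basis $J_0\cup(i,\cdot)\cup(j,\cdot)$ contains $C$ if and only if the plane cone of $\beta_i$ and $\beta_j$ contains the chosen vector. That plane cone contains exactly one of $\pm(1,0)$ if $c_ic_j<0$, and neither otherwise. Each pair $\{i,j\}$ gives four bases. Applying \eqref{e:onto} for both signs and adding, we get
\[ 2r\geq4\sum_{i<j,\ c_ic_j<0}d_{ij}. \]

The two bounds give $\sum_{i<j}c_ic_j|a_i-a_j|\geq0$. Put $\phi(x)=\sum_{a_i<x}c_i$. Since $\sum_ic_i=0$,
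\[ \sum_{i<j}c_ic_j|a_i-a_j|=\int_\R\Big(\sum_{a_i<x}c_i\Big)\Big(\sum_{a_j>x}c_j\Big)dx=-\int_\R\phi(x)^2\,dx . \]
So $\phi=0$. In other words, the images of the weights on each line of $\R^k/\Gamma$ sum to zero.

Call a subspace spanned by weights a \emph{flat}, and let $\beta(G)$ be the sum of the weights in a flat $G$. We have shown that $\beta(H)\in\Gamma$ whenever $\Gamma\subset H$ are flats of dimensions $k-2$ and $k-1$. For fixed $H$ these $\Gamma$ have zero intersection, so $\beta(H)=0$.

Now use descending induction on the dimension. Let $G$ be a flat of dimension at most $k-2$, and let $G_1,\dots,G_e$ be the flats containing $G$ of dimension one more. Then $e\geq2$, and each weight outside $G$ lies in exactly one $G_i$. So
\[ 0=\beta(\R^k)=\beta(G)+\sum_{i=1}^e\big(\beta(G_i)-\beta(G)\big)=(1-e)\beta(G). \]
Thus $\beta(G)=0$ for every flat. For lines, this is quasi-symmetry. \qed

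\end{document}
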